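\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Perfect Matchings and Maximum Flows in\\ One-Crossing-Minor-Free Graphs by Divide and Conquer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2018, Eppstein and Vazirani proved that a perfect matching can be found in NC in any family of graphs that excludes a minor drawable with one crossing. We give a short proof of their theorem. A single recursion on subgraphs of about half the size replaces their clique-sum tree, heavy paths, transfer matrices, bounded-treewidth algorithms, and catalogue of mimicking networks. It yields NC algorithms for all three of their problems:
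\begin{itemize}\itemsep 0pt
\item Finding a perfect matching, or reporting that there is none.
\item Finding a minimum-weight perfect matching, for polynomially bounded integer weights.
\item Finding a maximum $st$-flow, for arbitrary capacities.
\end{itemize}
The original proof also assumes an NC algorithm for finding perfect matchings in planar graphs. We give a short proof of that result as well, starting from Kasteleyn's determinant and using neither the matching polytope nor its dual.
\end{abstract}

\section{Introduction}

Whether a perfect matching can be found in NC has been asked since the 1980s. The bipartite case was settled this year~\cite{CGGRT,KS}, but to our knowledge the general case is still open. For planar graphs, bipartite or not, the problem was solved by Anari and Vazirani~\cite{AV1} and by Sankowski~\cite{San}. Eppstein and Vazirani~\cite{EV} extended this to $H$-minor-free graphs, where $H$ is any fixed graph that can be drawn in the plane with at most one crossing. Their theorem covers $H=K_5$ and $H=K_{3,3}$, the latter answering a question of Vazirani~\cite{Vaz}.

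In this paper we give a simpler proof. Sections~\ref{sec:mimic}--\ref{sec:match} derive the theorem, with weights, from two lemmas. They use the same three main external results as~\cite{EV}: the structure theorem of Robertson and Seymour, Luby's maximal independent set algorithm, and planar matching. A reader who accepts these results can stop there. Section~\ref{sec:planar} proves the planar matching result too, so that no earlier algorithm for finding matchings is needed. Section~\ref{sec:flow} treats flows.

\subsection{Technical ideas}

The algorithm of~\cite{EV} builds a whole clique-sum decomposition, in three stages of increasing connectivity. It collapses the resulting tree along heavy paths by multiplying transfer matrices, and then undoes the collapse. We find only one central piece, so that everything attached to it has at most half of the vertices. We solve each attached part recursively under \emph{every} boundary condition. This multiplies the total size by a constant at each of logarithmically many levels, which an NC algorithm can afford.

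Two observations make the recursive step short. First, we may assume that $H$ is triangle-free. The central piece is then itself $H$-minor-free, whatever the connectivity of the input. Second, if boundary conditions are measured relative to one feasible condition, then a single gadget represents every part with at most three neighbors, weights included.

For planar graphs, we add a vertex adjacent to all others, and ask for a matching missing $v$ for every vertex $v$ at once. This stronger problem splits, at any weight threshold, into edge-disjoint instances of the same problem. All of them can be solved simultaneously, and their solutions fit together without repair.

\subsection{History and related results}

A second route to the theorem combines the search-to-decision reduction of Anari and Vazirani~\cite{AV2} with a weighted form of the counting algorithm of Straub, Thierauf, and Wagner~\cite{STW}. That route still processes a whole decomposition tree, and its reduction rests on laminar families of tight odd sets. Our proof needs neither.

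Several of our ingredients have precedents. Choosing non-crossing separations by a maximal independent set is an idea from~\cite{EV}. Chauhan, Datta, and Praveen~\cite{CDP} use a central piece of the full decomposition for parallel depth-first search. Our gadget is a variant of Fisher's triangle~\cite{Fis}, and other three-terminal gadgets appear in~\cite{Val,Cur,STW,EV}. Mimicking networks for flows come from~\cite{HKNR,CE}.

The reweighting in Section~\ref{sec:planar}, and the fact that its threshold components are blossoms, are due to Cygan, Gabow, and Sankowski~\cite{CGS}, who work with optimal dual solutions. Lemma~\ref{lem:split} is a version for factor-critical graphs, with a direct exchange proof. Measuring progress by many edge-disjoint even closed walks is the strategy of~\cite{KMV,AV1,San,AV2}, and trying polynomially many weight functions follows~\cite{FGT,AV2}. Lemma~\ref{lem:spread} is our form of these two ideas.

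\section{A Matching-Mimicking Network}
\label{sec:mimic}

Edge weights are integers, possibly negative, of polynomially bounded absolute value. Within a recursion, ``polynomial'' and ``NC'' refer to the size of the original input.

\begin{definition}
For a set $U$ of vertices of a graph $G$, let $N(U)$ be the set of vertices outside $U$ that have a neighbor in $U$. Let $G_U$ be the graph on $U\cup N(U)$ formed by the edges that meet $U$. For $X\subseteq N(U)$, let $f_U(X)$ be the minimum weight of a matching of $G_U$ that covers exactly $U\cup X$, or $\infty$ if there is none. Call $X$ \emph{feasible} if $f_U(X)<\infty$.
\end{definition}

Suppose that $|N(U)|\le 3$ and that $X_0$ is feasible. The \emph{mimicking network} for $U$ has a new vertex $v'$ for each $v\in N(U)$. We join $v'$ to $v$ by an edge if $v\in X_0$, and otherwise by a two-edge path through another new vertex. All these edges have weight zero. For each pair $u,v\in N(U)$ such that $X_0\triangle\{u,v\}$ is feasible, we add an \emph{inner edge} $u'v'$ of weight $f_U(X_0\triangle\{u,v\})-f_U(X_0)$.

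\begin{lemma}
\label{lem:mimic}
For $X\subseteq N(U)$, the mimicking network has a matching covering exactly $X$ and the new vertices if and only if $X$ is feasible. This matching is unique and has weight $f_U(X)-f_U(X_0)$.
\end{lemma}

\begin{proof}
A matching contains at most one inner edge, and once this choice is made there is exactly one way to cover the remaining new vertices. With no inner edge it covers $X_0$, and with $u'v'$ it covers $X_0\triangle\{u,v\}$. Every feasible set has one of these forms, because feasible sets all have the parity of $|U|$ and $|N(U)|\le3$.
\end{proof}

\section{Structural Decomposition}
\label{sec:decomp}

Fix a graph $H$ that can be drawn with at most one crossing. Subdividing every edge of $H$ preserves this property and can only enlarge the family of $H$-minor-free graphs. We therefore assume that \emph{$H$ is triangle-free}.

A \emph{$3$-clique-sum} glues two graphs along a clique of at most three vertices, and may delete edges of that clique. Robertson and Seymour~\cite{RS} proved that, for some constant $k=k(H)$, every $H$-minor-free graph can be built by $3$-clique-sums from planar graphs and graphs of treewidth less than $k$. We take $k\ge3$. Call a graph \emph{inseparable} if deleting at most three vertices never leaves two or more components. An inseparable subgraph of a $3$-clique-sum lies within one of the summands. Hence
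\begin{equation}
\label{eq:rs}
\text{every inseparable $H$-minor-free graph is planar or has treewidth less than $k$.}
\end{equation}
We also use the facts that connected components, and a maximal independent set~\cite{Luby}, can be found in NC in any graph.

\begin{definition}
A \emph{division} of an $n$-vertex graph is a partition of its vertices into a possibly empty \emph{core} $B$ and nonempty \emph{parts}, such that each part has at most $n/2$ vertices and no edge joins two parts. The division is \emph{small} if $|B|\le k$ and there are at most three parts. It is \emph{planar} if every part $U$ has $|N(U)|\le3$, and replacing each part $U$ by one vertex adjacent to $N(U)$ gives a planar graph.
\end{definition}

\begin{lemma}
\label{lem:divide}
In any $H$-minor-free graph $G$, we can find a small or planar division in NC.
\end{lemma}

\begin{proof}
Say that a set $S$ \emph{halves} $G$ if every component of $G-S$ has at most $n/2$ vertices. Test all sets of at most $k$ vertices. If one of them halves $G$, make it the core, list the remaining components, and group them into the longest prefix of total size at most $n/2$, the next component, and the rest. This gives a small division. So assume that no set of at most $k$ vertices halves $G$.

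A \emph{flap} is a nonempty connected vertex set $F$ with $|F|\le n/2$ and $|N(F)|\le3$. Since $F$ is a component of $G-N(F)$, we can list all $O(n^4)$ flaps. Two flaps are \emph{compatible} if they are nested, or are disjoint with no edge between them. Use Luby's algorithm to find a maximal family $\mathcal F$ of pairwise compatible flaps, and let $B$ be the set of vertices in none of them. The components of $G-B$ are the maximal members of $\mathcal F$. Let $Q$ be the simple graph obtained from $G[B]$ by making $N(F)$ a clique for each such component $F$. We prove three facts about $Q$.

\smallskip
\emph{$Q$ is $H$-minor-free.} Otherwise, take an $H$-minor, and let $Q'\subseteq Q$ consist of a spanning tree of each branch set and one edge for each edge of $H$. Like $H$, the graph $Q'$ is triangle-free. So for each component $F$ of $G-B$, the edges of $Q'$ within $N(F)$, if there are any, share an endpoint. Contracting $F$ into this endpoint creates them. Thus $Q'$ is a minor of $G$, a contradiction.

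\smallskip
\emph{$Q$ is inseparable.} Suppose that $S\subseteq B$, with $|S|\le3$, separates $u$ from $v$ in $Q$. It also separates them in $G$, because a path through a component $F$ of $G-B$ can be shortcut in the clique $N(F)$. Of the two components of $G-S$ containing $u$ and $v$, the smaller one, $D$, is a flap. Each member of $\mathcal F$ is connected and avoids $S$, so it lies in one component of $G-S$ and is compatible with $D$. By maximality $D\in\mathcal F$. But $D$ meets $B$, a contradiction.

\smallskip
\emph{$Q$ is planar.} Otherwise, by~\eqref{eq:rs}, it has a tree-decomposition with bags of size at most $k$. Assign each vertex of $B$ to a bag containing it, and all vertices of each component $F$ of $G-B$ to one bag containing the clique $N(F)$. Choose a centroid bag $S$, so that each subtree left by its removal is assigned at most $n/2$ vertices. Every component of $G-S$ either is a flap assigned to $S$ or is assigned entirely within one of these subtrees. So $S$ halves $G$, a contradiction.

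\smallskip
Now take $B$ as the core, and form the parts by uniting components of $G-B$ that have the same neighborhood. A part $U$ is a union of components of $G-N(U)$, each of size at most $n/2$. Since $N(U)$ does not halve $G$, some other component has more than $n/2$ vertices, so $|U|<n/2$.

Finally, draw $Q$ in the plane. Since $Q$ is inseparable, each of its triangles bounds a face. The parts with three neighbors have distinct neighborhoods, so their replacement vertices can be put in distinct faces. A vertex with two neighbors can be drawn alongside the edge of $Q$ between them, and vertices with fewer neighbors do not affect planarity. The division is therefore planar.
\end{proof}

\section{Perfect Matching Algorithm}
\label{sec:match}

We use the result that in a planar graph one can find a minimum-weight perfect matching, or report that none exists, in NC~\cite{AV1,San}. It is proved independently as Theorem~\ref{thm:planar} below. For a weighted $H$-minor-free graph $G$ with $n$ vertices, the algorithm is as follows.

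\begin{enumerate}
\item If $n<4k$, use exhaustive search. Otherwise find a division, with core $B$, by Lemma~\ref{lem:divide}.
\item In parallel, for every part $U$ and every $X\subseteq N(U)$, recursively find a minimum-weight perfect matching $M(U,X)$ of $G_U[U\cup X]$, if one exists. This determines $f_U$. If some part has no feasible set, report that $G$ has no perfect matching.
\item Choose a matching $M_0$ of $G[B]$ and a feasible set $X_U$ for each part, such that $V(M_0)$ and the sets $X_U$ partition $B$, minimizing $w(M_0)+\sum_U f_U(X_U)$:
\begin{enumerate}
\item If the division is small, try all of the constantly many choices.
\item If it is planar, replace every part by its mimicking network and find a minimum-weight perfect matching of the resulting graph. Let $M_0$ be its edges in $G[B]$, and let $X_U$ be the vertices of $B$ that it matches into the network for $U$.
\end{enumerate}
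If there is no valid choice, report that $G$ has no perfect matching.
\item Return $M_0\cup\bigcup_U M(U,X_U)$.
\end{enumerate}

\begin{theorem}
\label{thm:main}
Let $H$ be a fixed graph that can be drawn with at most one crossing. Given an $H$-minor-free graph with polynomially bounded integer weights, we can decide whether it has a perfect matching, and if so find one of minimum weight, in NC.
\end{theorem}

\begin{proof}
The graphs $G[B]$ and $G_U$ partition the edges of $G$, so the minimum in step~3 is the minimum weight of a perfect matching of $G$. By Lemma~\ref{lem:mimic}, step~3(b) minimizes the same quantity up to an additive constant. The graph in that step is planar: it arises from the planar graph in the definition of a planar division by expanding vertices of degree two or three into edges or triangles, subdividing edges, and making deletions. Its size is $O(n)$. Its weights are polynomially bounded, because the recursive calls receive only subgraphs of the input with their original weights.

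Each recursive call has at most $n/2+k\le 3n/4$ vertices, so the recursion has depth $O(\log n)$. The calls made in step~2 have at most
\[
\sum_U 2^k(|U|+k)\le 2^k(k+1)\,n
\]
vertices altogether. The total size thus grows by at most a constant factor per level, and remains polynomial. Each level runs in NC, and hence so does the algorithm.
\end{proof}

\section{Planar Perfect Matching Algorithm}
\label{sec:planar}

Here graphs may have parallel edges, and loops created by contraction are discarded.

Kasteleyn~\cite{Kas} showed that every simple planar graph has an orientation for which the skew-symmetric matrix with entry $y^{w(uv)}$ for each arc $uv$ has determinant $\bigl(\sum_M y^{w(M)}\bigr)^2$, where $M$ ranges over the perfect matchings. The orientation and the determinant can be computed in NC~\cite{Vaz,Ber}. After keeping only the lightest of any parallel edges and shifting the weights to be nonnegative, we can read off from the lowest term the minimum \emph{weight} of a perfect matching, or see that there is none. We can do the same for an \emph{apex graph}, one that is planar after the deletion of at most one vertex, by trying all partners for that vertex. Minors of apex graphs are apex graphs.

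\begin{definition}
A matching is \emph{near-perfect} if it misses exactly one vertex. It is \emph{optimal} if it has the minimum weight, $\mu(G)$, among all near-perfect matchings of $G$. A graph is \emph{factor-critical} if every vertex is missed by some near-perfect matching, and \emph{balanced} if every vertex is missed by some optimal matching.
\end{definition}

A factor-critical graph is connected and, unless it is a single vertex, has minimum degree at least two. Any weights $w$ on such a graph can be made balanced. Let $\mu_v$ be the minimum weight of a perfect matching of $G-v$, and put
\[
\widehat w(uv)=w(uv)+\mu_u+\mu_v .
\]
This adds $\sum_u\mu_u-\mu_v$ to the weight of every perfect matching of $G-v$. So $G$ is balanced under $\widehat w$, and its optimal matchings missing $v$ are the perfect matchings of $G-v$ of minimum $w$-weight. In an apex graph we can compute $\widehat w$ in NC.

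\begin{lemma}
\label{lem:split}
Let $G=(V,E)$ be balanced, and let $L$ be the set of edges of weight at most some number $\lambda$. Let $K_1,\dots,K_r$ be the components of $(V,L)$, and let $G/L$ be obtained by contracting each of them. Then the \emph{pieces} $K_1,\dots,K_r$ and $G/L$ are balanced, and $\mu(G)=\mu(G/L)+\sum_i\mu(K_i)$.
\end{lemma}

\begin{proof}
If two optimal matchings miss different vertices, their symmetric difference contains an alternating path joining those vertices. Exchanging edges along this path gives two near-perfect matchings with the same total weight, so both are optimal. For each vertex $z$, fix an optimal matching $M_z$ missing $z$.

Let $uv$ be a lightest edge. Together with the path from $u$ to $v$ in $M_u\triangle M_v$, it forms an odd cycle $C$, and $R=M_u\setminus C$ covers exactly the vertices outside $C$. For $x\in C$, let $C_x$ be the near-perfect matching of $C$ missing $x$. The matching $R\cup C_u=M_u$ is optimal, and by exchange so is $R\cup C_v$. Hence $C_u$ and $C_v$ have the same weight $\alpha$, and $w(C_x)\ge\alpha$ for all $x$. For any edge $xy$ of $C$,
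\[
w(C_x)+w(C_y)+w(xy)=w(C)=2\alpha+w(uv).
\]
Since $uv$ is lightest, every edge of $C$ has weight $w(uv)$ and every $C_x$ has weight $\alpha$.

We claim that $G/C$ is balanced, with $\mu(G/C)=\mu(G)-\alpha$. Each of its near-perfect matchings extends to one of $G$ by adding some $C_x$, so it weighs at least $\mu(G)-\alpha$. The matching $R$ attains this bound and misses the contracted vertex. For $z\notin C$, let $P$ be the part of the path from $z$ to $u$ in $M_z\triangle M_u$ that ends at its first vertex $y$ on $C$. Then $P$ is the whole exchange path for the optimal matchings $M_z$ and $R\cup C_y$. So $(R\triangle P)\cup C_y$ is optimal, and $R\triangle P$ attains the bound in $G/C$ and misses $z$. This proves the claim.

Repeat this contraction as long as there is an edge of weight at most $\lambda$. Only edges of $L$ are contracted, so the process ends with $G/L$, which is therefore balanced. Moreover $\mu(G)=\mu(G/L)+\sum_i\alpha_i$, where $\alpha_i$ is the sum of the values $\alpha$ for the cycles contracted within $K_i$. Undoing those contractions gives near-perfect matchings of $K_i$ of weight $\alpha_i$ missing any prescribed vertex. No near-perfect matching of $K_i$ is lighter. Otherwise, combining it with an optimal matching of $G/L$ missing $K_i$, and with suitable matchings of weight $\alpha_j$ in the other $K_j$, would give weight less than $\mu(G)$. So $K_i$ is balanced and $\mu(K_i)=\alpha_i$.
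\end{proof}

Splitting makes no progress when all weights are equal, but then we are free to choose new weights. To measure progress, consider a factor-critical graph that is neither a single vertex nor a cycle. Its edges are partitioned into \emph{threads}: paths, possibly closed, whose ends have degree at least three and whose interior vertices have degree two. We count a cycle as one thread.

\begin{lemma}
\label{lem:spread}
There is a constant $\gamma>0$ with the following property. Let $G$ be factor-critical, neither a single vertex nor a cycle, with edges $e_1,\dots,e_m$ and $\tau$ threads. Let $p$ be a prime with $m^2<p<2m^2$, and put $w_t(e_j)=t^j\bmod p$. Then for some $t\in\{0,\dots,p-1\}$, no set of edges of equal $\widehat w_t$-weight contains more than $(1-\gamma/\log m)\tau$ threads.
\end{lemma}

\begin{proof}
Call a subgraph \emph{dense} if it has more edges than vertices. We first show that $G$ has $\Omega(\tau/\log m)$ edge-disjoint dense subgraphs that are unions of threads.

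Replace each thread by a single edge or loop. The resulting graph has $\tau$ edges and at most $2\tau/3$ vertices. After any deletion of at most $\tau/6$ edges, it still has at least $5/4$ times as many edges as vertices. Take a minimal nonempty induced subgraph $J$ with this property. By minimality, every vertex set $A$ of $J$ meets at least $\frac54|A|$ edges of $J$. Let $A_i$ be the ball of radius $i$ around a fixed vertex of $J$. For some $i=O(\log m)$ we have $|A_{i+1}|<\frac54|A_i|$. Then $A_{i+1}$ induces a dense subgraph, since it contains all edges meeting $A_i$. Take two of its edges outside a breadth-first tree, together with the tree paths from their ends to the root. They form a dense subgraph with $O(\log m)$ edges. Removing such subgraphs one after another, and then restoring the threads, gives the required collection.

On each dense subgraph $D$ in the collection there are values $a_j\in\mathbb F_p$, for $e_j\in D$, that are not all zero and that sum to zero at every vertex: there are more unknowns than equations. Adding these equations gives $\sum_j a_j=0$, since $p$ is odd. The vertex terms in $\widehat w_t$ cancel, so
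\[
\sum_{e_j\in D}a_j\,\widehat w_t(e_j)\equiv\sum_{e_j\in D}a_jt^j \pmod p .
\]
If $\widehat w_t$ is constant on $D$, the left side vanishes, and $t$ is one of at most $m$ roots of the right side. There are at most $m$ subgraphs $D$, and $p>m^2$. So some $\widehat w_t$ is nonconstant on all of them, and a set of edges of equal weight then fails to contain some thread of each.
\end{proof}

Given a balanced apex graph $G$, the following algorithm finds, for every vertex $v$, an optimal matching missing $v$.

\begin{enumerate}
\item If $G$ is a single vertex or a cycle, return the unique near-perfect matching missing each vertex.
\item If all weights are equal, then every near-perfect matching is optimal. In this case try all $t$ in parallel, and replace the weights by a function $\widehat w_t$ satisfying Lemma~\ref{lem:spread}.
\item There are now $d\ge2$ distinct weights. Let $\lambda$ be the $\lfloor d/2\rfloor$th smallest, and recurse in parallel on the pieces given by Lemma~\ref{lem:split}.
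\item For each vertex $v$, take the matching of $G/L$ that misses the component containing $v$. Viewed in $G$, it covers one vertex of each other component. Add, in each $K_i$, the matching that misses this covered vertex, or that misses $v$ if $v\in K_i$.
\end{enumerate}

\begin{theorem}
\label{thm:planar}
Given a planar graph with polynomially bounded integer weights, we can decide whether it has a perfect matching, and if so find one of minimum weight, in NC.
\end{theorem}

\begin{proof}
Test for a perfect matching by the determinant. If there is one, add a vertex $a$ joined to all others by edges of weight zero. The resulting apex graph is factor-critical: to miss $v\ne a$, take a perfect matching of the input and rematch the partner of $v$ to $a$. Run the algorithm with the weights $\widehat w$ and output the matching missing $a$. The matchings in step~4 are optimal by Lemma~\ref{lem:split}, so the output is correct.

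To bound the depth, observe that every thread of a piece is a union of threads of $G$. Indeed, let $x$ have degree two in $G$. If its component $K_i$ has other vertices, then $K_i$, being factor-critical, contains both edges at $x$. Otherwise both edges survive in $G/L$. In either case they still meet at a vertex of degree two in one piece.

Let $m$ be the initial number of edges. Step~3 reduces the number of distinct weights to at most $\lceil d/2\rceil$, so within $O(\log m)$ levels a branch of the recursion ends or is reweighted. Between consecutive reweightings, the number of threads is multiplied by at most $1-\gamma/\log m$, by the observation and Lemma~\ref{lem:spread}. The depth is therefore $O(\log^3m)$. The graphs at any one level are edge-disjoint apex graphs. Their weights are polynomially bounded, because step~2 discards the old weights. So each level runs in NC.
\end{proof}

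\section{Maximum Flow Algorithm}
\label{sec:flow}

Consider a directed network with nonnegative capacities, written in binary, and a set $Z$ of \emph{terminals}. Its \emph{cut table} lists, for each $X\subseteq Z$, the minimum capacity $\kappa(X)$ of the edges leaving a vertex set $Y$ with $Y\cap Z=X$. A vector $b$ on $Z$ with sum zero is \emph{routable} if some flow has net outflow $b(z)$ at each terminal $z$ and zero elsewhere. By Gale's form of the max-flow min-cut theorem~\cite{Gale}, this holds if and only if
\begin{equation}
\label{eq:gale}
\sum_{z\in X}b(z)\le\kappa(X)\qquad\text{for all }X\subseteq Z.
\end{equation}

A network with $|Z|\le3$ has the same cut table as a \emph{star} (compare~\cite{CE}), in which each terminal $z$ has an edge of capacity $\kappa(\{z\})$ to a new center, and an edge of capacity $\kappa(Z\setminus\{z\})$ from it. Indeed, the star's entry for $X$ is the smaller of $\sum_{z\in X}\kappa(\{z\})$ and $\sum_{z\in Z\setminus X}\kappa(Z\setminus\{z\})$. Taking unions and intersections of cuts shows that both sums are at least $\kappa(X)$. One of them has at most one term, and that one equals $\kappa(X)$.

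\begin{lemma}
\label{lem:planarflow}
In a planar network with $O(\log n)$ terminals, we can compute the cut table, and route any routable vector, in NC.
\end{lemma}

\begin{proof}
Both tasks reduce to maximum flows from $O(\log n)$ sources to $O(\log n)$ sinks; for routing, attach a pendant source or sink to each $z$ by an edge of capacity $|b(z)|$. Johnson~\cite{Joh} showed that maximum $st$-flow in planar directed networks is in NC. For each source $s$ in turn, and for each sink $t$ in turn, augment by a maximum $st$-flow of the residual network.

Call a vertex set $R$ \emph{closed} if no residual edge leaves it. An augmentation with $s\in R$ or $t\notin R$ has nonnegative net flow out of $R$. If $R$ is closed, no flow leaves it, so none enters, and $R$ stays closed. Thus a sink cut off from $s$ stays cut off during the remaining augmentations from $s$. After these, the set reachable from $s$ is closed and contains no sink, so it stays closed to the end. The final flow is therefore maximum.
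\end{proof}

For an $H$-minor-free network $G$ with terminals $Z$, we perform the same two tasks recursively. Networks with fewer than $4k$ vertices are handled directly.

\begin{enumerate}
\item \emph{Divide.} Find a division with core $B$. In parallel, recursively compute the cut table of each $G_U$ with terminals $N(U)\cup(Z\cap U)$. Call a part \emph{explicit} if the division is small or the part meets $Z$. Let $G_0$ consist of $G[B]$ and a star for each other part. Its terminals are $Z\cap B$ and the neighbors of the explicit parts. It is planar or has at most $k$ vertices, so we can compute its cut table.

\item \emph{Combine the tables.} Let $G'$ be the disjoint union of $G_0$ and the networks $G_U$ of the explicit parts, and let $Z'$ be the set of all their terminals. For each explicit $U$ and each $v\in N(U)$, join the copies of $v$ in $G_U$ and $G_0$ by a \emph{link}, of infinite capacity in both directions. With any subset of the links present, the table entry for $X\subseteq Z'$ is infinite if $X$ separates the ends of a link, and is otherwise a sum of known entries. Identify $Z\cap B$ with its copy in $G_0$. With all links present, $G'$ has the same cut table on $Z$ as $G$, and we obtain it by minimizing over the other terminals.

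\item \emph{Route.} Once all tables are known, a routable vector $b$ on $Z$ is handled as follows. Extend it by zeros to $Z'$; by~\eqref{eq:gale} it is routable in $G'$. Delete the links one at a time. When deleting a link $uv$, subtract an amount $x$ from $b(u)$ and add it to $b(v)$, so that $b$ stays routable. Such an $x$ exists, namely the net flow from $u$ to $v$ on the link in any routing. The valid values form an interval determined by~\eqref{eq:gale}, and we take the one nearest zero.

This leaves routable vectors for $G_0$ and for the explicit parts. Route the vector for $G_0$. The flow on each star then specifies a vector that, by~\eqref{eq:gale}, is routable in the corresponding $G_U$. Recursively route the vectors for all parts in parallel. Together with the flow on $G[B]$, these flows route the original vector.
\end{enumerate}

\begin{theorem}
Let $H$ be a fixed graph that can be drawn with at most one crossing. In any network whose underlying graph is $H$-minor-free, we can find a maximum $st$-flow in NC.
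\end{theorem}

\begin{proof}
Compute the tables starting from $Z=\{s,t\}$, and then route $\kappa(\{s\})$ units from $s$ to $t$. As in Theorem~\ref{thm:main}, the recursion has logarithmic depth and polynomial size. Each level adds at most $k$ terminals, so $|Z|=O(\log n)$ throughout. There are at most $\max(3,|Z|)$ explicit parts, so $|Z'|$ and the number of links are also $O(\log n)$. Hence all tables have polynomial size, Lemma~\ref{lem:planarflow} applies, and the links are deleted in $O(\log n)$ rounds. The numbers passed between levels are bounded by the total capacity of the input.
\end{proof}

\section{Discussion and Open Problems}

\begin{itemize}
\item Section~\ref{sec:planar} uses planarity only to compute minimum weights. It therefore also reproves the reduction of Anari and Vazirani~\cite{AV2}: in any minor-closed family, if the weight of a minimum-weight perfect matching can be computed in NC, then such a matching can be found in NC. Can this weight be computed in NC in every proper minor-closed family?
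\item We have made no attempt to economize on processors, and the exponent in our polynomial bound depends on $H$. Can an equally short algorithm avoid this dependence?
\end{itemize}

\end{document}
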